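\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{A short proof of averaging for SDE-BSDE with a null recurrent fast
component, with application to non periodic homogenization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bahlali, Elouaflin and Pardoux proved an averaging principle for systems of
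SDE-BSDE in which the fast component is null recurrent, the coefficients have
Ces\`aro limits, and the generator depends on $z$. We give a short proof of
this theorem. The solution of the averaged BSDE is approximated by step
functionals of the forward path. These functionals are inserted in the
oscillating equation, and the basic $L^2$ estimate for BSDEs concludes. The
argument needs neither tightness of the backward component nor the averaged
semilinear PDE. It gives convergence for the uniform topology instead of the
$\mathbf S$-topology, includes the process $Z$, and requires no assumption on
derivatives of the coefficients. We also give a separate short proof of the
Sobolev solvability of the averaged PDE, and so recover the homogenization
result.
\end{abstract}

\noindent\textbf{Key words}: \textit{SDE, BSDE, averaging, null recurrence,
Ces\`aro limits, discontinuous coefficients, homogenization, Sobolev
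solutions.}

\section{Introduction}

In periodic homogenization, the effective coefficients are integrals against
the invariant probability of a fast process; see \cite{BLP}, and \cite{P,D} for
the approach to nonlinear equations through backward stochastic differential
equations (BSDEs). A null recurrent fast process has no such probability.
Khasminskii and Krylov \cite{KK} studied this case for the diffusion
$X^\eps=(X^{1,\eps},X^{2,\eps})$ in $\R\times\R^d$ given by
\begin{equation}\label{sde}
\left\{\begin{aligned}
dX^{1,\eps}_s&=\varphi\big(X^{1,\eps}_s/\eps,X^{2,\eps}_s\big)\,dW_s,\\
dX^{2,\eps}_s&=\tilde b\big(X^{1,\eps}_s/\eps,X^{2,\eps}_s\big)\,ds
+\tilde\sigma\big(X^{1,\eps}_s/\eps,X^{2,\eps}_s\big)\,dW_s,
\end{aligned}\right.\qquad X^\eps_0=x,
\end{equation}
where $W$ is a multidimensional Brownian motion. Their effective coefficients
are weighted Ces\`aro limits, and may jump across $\{x_1=0\}$. They proved that
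$X^\eps$ converges in law if the limit equation has a unique weak solution.
This uniqueness is provided by Krylov \cite{K}.

Let $M^\eps$ be the martingale part of $X^\eps$. Bahlali, Elouaflin and Pardoux
added to \eqref{sde} the equation
\begin{equation}\label{bsde0}
Y^\eps_s=H(X^\eps_t)+\int_s^t
f\big(X^{1,\eps}_r/\eps,X^{2,\eps}_r,Y^\eps_r,Z^\eps_r\big)\,dr
-\int_s^tZ^\eps_r\,dM^\eps_r .
\end{equation}
They proved that $(Y^\eps,\int_\cdot^tZ^\eps dM^\eps)$ converges in law for
Jakubowski's $\mathbf S$-topology \cite{J}, first when $f$ does not depend on
$z$ \cite{BEP1}, and then in general \cite{BEP}. The obstacle in the general
case is that the energy estimate gives only weak compactness of $Z^\eps$, which
does not suffice to pass to the limit in $f$. The proof in \cite{BEP}, the only
one we know of, establishes Sobolev estimates for mollifications of the
averaged PDE and substitutes the gradients of their solutions for $Z^\eps$. It
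then uses a corrector in all the variables $(x,y,z)$ and, following Delarue
\cite{D}, auxiliary martingales which carry the substitution error through the
limit in the $\mathbf S$-topology. A second limit removes the mollification.

Our proof takes no limit in \eqref{bsde0}. We choose bounded step processes
$(\eta,\zeta)$ which are continuous functionals of the forward path and are
close in $L^2$ to the solution $(Y,Z)$ of the averaged BSDE. We evaluate the
same functionals on $X^\eps$, substitute them for $(Y^\eps,Z^\eps)$ in the two
integrals, and run the equation \emph{forward} from $Y_0$. The result is an
explicit process. It solves \eqref{bsde0} up to a defect, and the defect bounds
its distance to the true solution. To find the limit of the defect we only have
to average $f$ with $(y,z)$ frozen, which is done with the one-dimensional
It\^o formula. This limit is small by the choice of $(\eta,\zeta)$.

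The ingredients have precedents. Viewing a BSDE as a controlled forward
equation which should nearly hit its terminal value is the approximate
solvability of Ma and Yong \cite{MY}. Bounding the error by the defect is the
idea of the a posteriori estimates of Bender and Steiner \cite{BS}.
Approximation by step controls is a standard device of control theory
\cite{K1}. In Lemma~\ref{avg}, the use of a second primitive in the fast
variable comes from \cite{KK}, and the freezing of the slow variables from
Khasminskii \cite{Kh}. The occupation bound in Lemma~\ref{joint} also appears
in \cite{BEP1}. The closest general stability theorems are that of Hu and Peng
\cite{HP}, for generators converging after integration in time on a fixed
Wiener space, and those of \cite{BDM,PPS}, for varying martingales, which rest
on Picard iteration and convergence of filtrations. We use none of them. What
we add is the transfer of a step control from the averaged equation to the
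oscillating one, and the observation that this settles the dependence on $z$.

Section~2 contains the assumptions and the statements. The averaging theorem is
proved in Section~3, together with the convergence of the forward component.
Section~4 treats the PDE and is not used in Section~3. The appendix extends the
averaging theorem to discontinuous $H$.

\section{Formulation of the problem and the main results}

\subsection{Notations}

Points of $\R^{d+1}$ are written $x=(x_1,x_2)\in\R\times\R^d$, and matrix
indices run from $0$ to $d$. Put
\[
\sigma=\begin{pmatrix}\varphi\\ \tilde\sigma\end{pmatrix},\qquad
b=\begin{pmatrix}0\\ \tilde b\end{pmatrix},\qquad
a=\tfrac12\sigma\sigma^*,\qquad \rho=1/a_{00}.
\]
A function $g(x,\vartheta)$, where $\vartheta$ is a possible parameter,
\emph{has Ces\`aro limits} if
\[
g^{+}(x_2,\vartheta)=\lim_{u\to+\infty}\frac1u\int_0^ug(w,x_2,\vartheta)\,dw,
\qquad
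g^{-}(x_2,\vartheta)=\lim_{u\to-\infty}\frac1u\int_0^ug(w,x_2,\vartheta)\,dw
\]
exist for all $(x_2,\vartheta)$. We set
$g^\pm=g^+\1_{\{x_1>0\}}+g^-\1_{\{x_1\le0\}}$ and
\[
g^\eps(x,\vartheta)=g(x_1/\eps,x_2,\vartheta)\quad(\eps>0),\qquad
g^0=\bar g=\frac{(\rho g)^\pm}{\rho^\pm}.
\]
Fix $t>0$ and $x\in\R^{d+1}$. The oscillating system ($\eps>0$) and the
averaged system ($\eps=0$) then both read
\begin{align}
X^\eps_s&=x+\int_0^sb^\eps(X^\eps_r)\,dr+M^\eps_s,\qquad
\langle M^\eps\rangle_s=2\int_0^sa^\eps(X^\eps_r)\,dr,\label{fw}\\
Y^\eps_s&=H(X^\eps_t)+\int_s^tf^\eps(X^\eps_r,Y^\eps_r,Z^\eps_r)\,dr
-\int_s^tZ^\eps_r\,dM^\eps_r,\qquad 0\le s\le t,\label{bw}
\end{align}
where $M^\eps$ is a continuous local martingale starting at $0$. For $\eps=0$,
\eqref{fw} says that $X^0$ is a weak solution of the SDE with coefficients
$\bar b$ and $\bar\sigma=(2\bar a)^{1/2}$. We often drop the superscript $0$.

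Let $\mathcal F^\eps$ be the usual augmentation of the filtration of $X^\eps$.
In \eqref{bw}, $Y^\eps$ is real, continuous and $\mathcal F^\eps$-adapted,
$Z^\eps$ is an $\mathcal F^\eps$-predictable row vector, and the pair is
required to have finite norm, where
\[
\|(Y,Z)\|_\eps^2=\E\sup_{s\le t}|Y_s|^2
+\E\int_0^tZ_r\,a^\eps(X^\eps_r)Z_r^*\,dr .
\]
With $L^\eps=\sum a^\eps_{ij}\partial_{ij}+\sum b^\eps_i\partial_i$, the
associated PDE is
\begin{equation}\label{pde}
\partial_sv^\eps=L^\eps v^\eps+f^\eps(x,v^\eps,\nabla v^\eps),\qquad
v^\eps(0,\cdot)=H .
\end{equation}
Finally, $\cC=C([0,t];\R^{d+1})$ carries the uniform norm, $\Rightarrow$
denotes convergence in law, and constants $C$ never depend on $\eps$.

\subsection{Assumptions}

\noindent\textbf{Assumption (A).} The functions $\sigma$ and $b$ are Lipschitz.
For some $\lambda,C_1>0$,
\[
a\ge\lambda I,\qquad a_{00}\le C_1,\qquad \tr a+|b|^2\le C_1(1+|x_2|^2).
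\]

\noindent\textbf{Assumption (B).} The functions $\rho$, $\rho b_i$ and
$\rho a_{ij}$ have Ces\`aro limits.

\medskip
\noindent\textbf{Assumption (C).} The functions $f$ and $H$ are Borel, and:
\begin{itemize}
\item[(C1)] for some $K>0$ and $p\ge1$, $f$ is $K$-Lipschitz in $(y,z)$,
$|f(x,0,0)|\le K(1+|x_2|^p)$ and $|H(x)|\le K(1+|x|^p)$;
\item[(C2)] $\rho f$ has Ces\`aro limits;
\item[(C3)] the functions $f(x_1,\cdot)$, $x_1\in\R$, are equicontinuous on
every compact set of $(x_2,y,z)$.
\end{itemize}

These assumptions are in force throughout. They follow from those of
\cite{BEP}. In particular, (C3) follows from the boundedness of the first
derivatives of $\rho f$ in $(x_2,y,z)$ assumed there (a bound which we
understand to be uniform in $x_1$), since $1/\rho=a_{00}$ is bounded and
Lipschitz.

Since $\bar g$ is a limit of weighted means of $g$, the inequalities in (A) and
(C1), and the Lipschitz property in $(y,z)$, also hold for $\bar a,\bar b,\bar
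f$. Ces\`aro limits preserve bounds and moduli of continuity, and
$1/C_1\le\rho\le1/\lambda$. Hence $\bar a$ is Lipschitz in $x_2$ on each strip
$\{|x_2|\le R\}$, uniformly in $x_1$.

We quote two facts about the martingale problem \eqref{fw}. The first is also
an input of \cite{BEP}.
\begin{itemize}
\item[(U)] \emph{If the coefficients are Borel and locally bounded, and the
diffusion matrix is uniformly positive definite and locally Lipschitz in $x_2$,
uniformly in $x_1$, then there is at most one solution in law.} See \cite{K}.
In this form, it is \cite[Theorem~2.4 and Remark~2.6]{KiK1} together with the
localization in \cite[Section~10.1]{SV}.
\item[(R)] \emph{If the solution is unique in law, then in its augmented
natural filtration the initial $\sigma$-field is trivial, and every martingale
is a constant plus a stochastic integral with respect to the martingale part of
the solution} \cite[Theorem~III.4.29]{JS}.
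\end{itemize}

\subsection{The main results}

The first two propositions are known. We include their proofs, which are short.

\begin{proposition}[\cite{KK,K}]\label{forward}
For $\eps=0$, equation \eqref{fw} has a solution $X$, unique in law, and
$X^\eps\Rightarrow X$ in $\cC$ as $\eps\to0$.
\end{proposition}

This is proved in Section~3.1, without any use of the backward equation.

\begin{proposition}\label{backward}
For each $\eps\ge0$, equation \eqref{bw} has a unique solution, and $Y^\eps_0$
is deterministic. If a pair $(U,\zeta)$ of finite norm satisfies
$dU_s=-[f^\eps(X^\eps_s,U_s,\zeta_s)+\gamma_s]\,ds+\zeta_s\,dM^\eps_s$, then,
with $C=C(K,\lambda,t)$,
\begin{equation}\label{stab}
\|(Y^\eps-U,Z^\eps-\zeta)\|_\eps^2\le
C\,\E\Big(|H(X^\eps_t)-U_t|^2+\int_0^t\gamma_r^2\,dr\Big).
\end{equation}
\end{proposition}

\begin{proof}
By (U) and (R), the initial $\sigma$-field is trivial and the Brownian motion
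$\int(2a^\eps)^{-1/2}dM^\eps$ represents all $\mathcal F^\eps$-martingales.
Written with this Brownian motion and the unknown $Z^\eps(2a^\eps)^{1/2}$,
\eqref{bw} has a Lipschitz generator and square integrable data. The
construction of Pardoux and Peng \cite{PP} therefore gives a solution.

Put $\Delta=Y^\eps-U$, $\Gamma=Z^\eps-\zeta$ and $\beta=2K+K^2/\lambda+1$. Then
\[
2|\Delta|\big(K|\Delta|+K|\Gamma|+|\gamma|\big)
\le\beta\Delta^2+\Gamma a^\eps\Gamma^*+\gamma^2 ,
\]
while $d\langle\Delta\rangle_s=2\Gamma a^\eps\Gamma^*ds$. It\^o's formula for
$e^{\beta s}\Delta_s^2$ thus bounds $\E\int_0^t\Gamma a^\eps\Gamma^*dr$ by the
right side of \eqref{stab}, and the Burkholder--Davis--Gundy inequality then
bounds $\E\sup_s\Delta_s^2$. Uniqueness follows from \eqref{stab}.
\end{proof}

\begin{theorem}[Averaging of the SDE-BSDE]\label{main}
Under \textup{(A), (B), (C)}, as $\eps\to0$,
\[
\Xi^\eps:=\Big(X^\eps,\,Y^\eps,\,\int_0^\cdot Z^\eps_r\,dM^\eps_r,\,Z^\eps\Big)
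\ \Rightarrow\
\Xi^0=\Big(X,\,Y,\,\int_0^\cdot Z_r\,dM_r,\,Z\Big)
\]
in $C([0,t];\R^{d+3})\times L^2([0,t];\R^{d+1})$, with the norm topologies.
\end{theorem}

We have $\int_s^t=\int_0^t-\int_0^s$, and the $\mathbf S$-topology is weaker
than the uniform one. So Theorem~\ref{main} contains the averaging theorem
\cite[Theorem~2.4]{BEP}: the process $(Y^\eps_s,\int_s^tZ^\eps dM^\eps)_{s\le
t}$ converges in law to $(Y_s,\int_s^tZ\,dM)_{s\le t}$ in $D([0,t];\R^2)$ for
the $\mathbf S$-topology.

From now on $Y_0^{t,x,\eps}$ denotes $Y_0^\eps$ when the dependence on $(t,x)$
matters.

\begin{theorem}[Sobolev solvability]\label{thpde}
Assume also that $H$ is continuous and belongs to
$W^2_{q,\mathrm{loc}}(\R^{d+1})$, where $q\ge d+2$. For each $\eps\ge0$,
equation \eqref{pde} has exactly one solution of polynomial growth in
$W^{1,2}_{q,\mathrm{loc}}([0,t]\times\R^{d+1})$. It is given by
$v^\eps(s,x)=Y_0^{s,x,\eps}$.
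\end{theorem}

\begin{remark}
For $\eps=0$ this is \cite[Theorem~2.3]{BEP}, with two conventions made
explicit: the exponent $q$ is one for which $H\in W^2_{q,\mathrm{loc}}$, and
uniqueness is among functions of polynomial growth. Restrictions of both kinds
are already necessary for the heat equation, by the trace theorem and by
Tychonoff's example. If $H\in W^2_{q,\mathrm{loc}}$ for all $q$, the same
function $v^0$ serves for all $q\ge d+2$.
\end{remark}

\begin{corollary}[Homogenization]
For all $(t,x)$, $Y_0^{t,x,\eps}\to Y_0^{t,x,0}$ as $\eps\to0$. In the setting
of Theorem~\ref{thpde}, this means that $v^\eps(t,x)\to v^0(t,x)$.
\end{corollary}

\begin{proof}
By Theorem~\ref{main}, $Y_0^\eps\Rightarrow Y_0$, and these variables are
deterministic.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{Averaging along the forward component}

The growth bounds in (A) give the usual estimates
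\begin{equation}\label{mom}
\E\sup_{s\le t}|X^\eps_s|^\ell\le C_\ell(1+|x|^\ell)\quad(\ell\ge2),\qquad
\E|X^\eps_s-X^\eps_r|^4\le C|s-r|^2 .
\end{equation}
In particular $(X^\eps)_{\eps>0}$ is tight in $\cC$. The coordinate
$X^{1,\eps}$ is a martingale with bracket $2\int a^\eps_{00}(X^\eps_r)\,dr$.
If $F\in C^1(\R)$ and $F'$ is a primitive of a bounded Borel function $F''$,
the It\^o--Tanaka and occupation formulas give
\begin{equation}\label{ito}
\int_0^sF''(X^{1,\eps}_r)\,a^\eps_{00}(X^\eps_r)\,dr
=F(X^{1,\eps}_s)-F(x_1)-\int_0^sF'(X^{1,\eps}_r)\,dX^{1,\eps}_r .
\end{equation}

Call a Borel function $g(x,\vartheta)$, $\vartheta\in\R^m$, \emph{admissible}
if $\rho g$ has Ces\`aro limits and the functions $g(x_1,\cdot)$, $x_1\in\R$,
are uniformly bounded and equicontinuous on each set
$K_R=\{(x_2,\vartheta):|x_2|\le R,\ |\vartheta|\le R\}$. Vector valued
functions are treated componentwise. The functions $a$, $b$, $f$ and $z\,b(x)$
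are admissible, with $\vartheta=(y,z)$.

\begin{lemma}\label{avg}
If $g$ is admissible and $R>0$, then, as $\eps\to0$,
\[
S^\eps_R:=\sup_{s\le t,\ |\vartheta|\le R}
\Big|\int_0^s(g^\eps-\bar g)(X^\eps_r,\vartheta)\,dr\Big|\longrightarrow0
\quad\text{in probability.}
\]
\end{lemma}

\begin{proof}
Put $h=\rho\,(g-\bar g)$. Since $\bar g$ depends on $x_1$ only through its
sign, $g^\eps-\bar g=h^\eps a^\eps_{00}$ and $h^+=h^-=0$. The functions
$h(x_1,\cdot)$ are uniformly bounded on $K_R$, and have there a common modulus
of continuity $m_R$.

\smallskip
\emph{Step 1: frozen slow variables.} Fix $\xi\in\R^d\times\R^m$ and set
\[
A^\eps_s(\xi)=\int_0^sh(X^{1,\eps}_r/\eps,\xi)\,a^\eps_{00}(X^\eps_r)\,dr .
\]
For every $\delta>0$ there is $c_\delta$ such that
$|\int_0^uh(w,\xi)\,dw|\le\delta|u|+c_\delta$ for all $u$. Define $F$ by
$F''(u)=h(u/\eps,\xi)$ and $F(0)=F'(0)=0$. Then
\[
|F'(u)|\le\delta|u|+\eps c_\delta,\qquad |F(u)|\le\delta u^2+\eps c_\delta|u| .
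\]
By \eqref{ito}, \eqref{mom} and Doob's inequality,
$\E\sup_s|A^\eps_s(\xi)|\le C(\delta+\eps c_\delta)$, with $C$ independent of
$\delta$. Hence $\sup_s|A^\eps_s(\xi)|\to0$ in $L^1$.

\smallskip
\emph{Step 2: moving slow variables.} Let $\Lambda$ be a finite $\delta$-net of
$K_R$, and cut $[0,t]$ into $n$ equal intervals. Consider the event that
$\sup_s|X^{2,\eps}_s|\le R$ and that $X^{2,\eps}$ oscillates by at most
$\delta$ on each interval. On this event, for each $|\vartheta|\le R$ and on
each interval, $(X^{2,\eps}_r,\vartheta)$ stays within $2\delta$ of one point
of $\Lambda$. Therefore
\[
S^\eps_R\le C_1t\,m_R(2\delta)
+2n\max_{\xi\in\Lambda}\,\sup_{s\le t}|A^\eps_s(\xi)| .
\]
As $S_R^\eps$ increases with $R$, we may take $R$ as large as we like. Choose
$R$ large, then $\delta$ small, then $n$ large. The first term is then small
and, by tightness, the event has probability close to $1$ uniformly in $\eps$.
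The second term tends to $0$ by Step~1.
\end{proof}

A \emph{step control} is a map of the form
\[
\theta_r(\omega)=\sum_{j=0}^{n-1}\theta^j(\omega)\1_{(t_j,t_{j+1}]}(r),
\qquad \omega\in\cC,\quad 0=t_0<\dots<t_n=t,
\]
where each $\theta^j:\cC\to\R^m$ is bounded, continuous, and depends only on
$\omega|_{[0,t_j]}$.

\begin{lemma}\label{joint}
Suppose that $X^\eps\Rightarrow X$ in $\cC$ along a sequence $\eps\to0$. If $g$
is admissible and $\theta$ is a step control, then along this sequence, for the
uniform topology,
\[
\Big(X^\eps,\int_0^\cdot g^\eps\big(X^\eps_r,\theta_r(X^\eps)\big)dr\Big)
\Rightarrow
\Big(X,\int_0^\cdot\bar g\big(X_r,\theta_r(X)\big)dr\Big).
\]
\end{lemma}

\begin{proof}
Lemma~\ref{avg} is uniform in $\vartheta$. Applying it on each interval
$(t_j,t_{j+1}]$, we may replace $g^\eps$ by $\bar g$ on the left. The function
$\bar g$ is locally bounded, and continuous off $\{x_1=0\}$. By dominated
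convergence, $\omega\mapsto\int_0^\cdot\bar g(\omega_r,\theta_r(\omega))\,dr$
is continuous at every path which spends zero time in $\{x_1=0\}$.

It remains to check that $X$ is almost surely such a path. Take
$F''=\1_{(-\delta,\delta)}$ and $F'(0)=0$ in \eqref{ito}. Since $|F'|\le\delta$,
\[
\lambda\,\E\int_0^t\1_{\{|X^{1,\eps}_r|<\delta\}}\,dr
\le\delta\,\E|X^{1,\eps}_t-x_1|\le C\delta .
\]
The time integral is a lower semicontinuous function of the path, so the same
bound holds for $X$. Let $\delta\to0$ and apply the continuous mapping theorem.
\end{proof}

\begin{proof}[Proof of Proposition \ref{forward}]
Let $X$ be a limit in law of $X^\eps$ along a sequence $\eps\to0$. The
martingales
\[
M^\eps=X^\eps-x-\int_0^\cdot b^\eps(X^\eps_r)\,dr,\qquad
M^\eps(M^\eps)^*-2\int_0^\cdot a^\eps(X^\eps_r)\,dr
\]
are bounded in $L^2$. By Lemma~\ref{joint} with $g=(b,a)$, they converge in
law, jointly with $X^\eps$, to the same expressions in $X,\bar b,\bar a$.
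Testing increments against bounded continuous functions of the past shows that
the limits are martingales. So $X$ solves \eqref{fw} with $\eps=0$, and
satisfies \eqref{mom}. By (U) its law is unique, and by tightness the whole
family converges.
\end{proof}

\subsection{Auxiliary processes and convergence of the backward component}

Here $H$ is continuous. This covers $H\in W^2_{q,\mathrm{loc}}$ with
$q\ge d+2$, and the appendix reduces the general case to this one.

Let $\theta=(\eta,\zeta)$ be a step control with values in
$\R\times\R^{1\times(d+1)}$. For every $\eps\ge0$, put
$(\eta^\eps,\zeta^\eps)=\theta(X^\eps)$ and
\[
N^\eps_s=\int_0^s\zeta^\eps_r\,dM^\eps_r,\qquad
U^\eps_s=Y_0-\int_0^sf^\eps(X^\eps_r,\eta^\eps_r,\zeta^\eps_r)\,dr+N^\eps_s .
\]
The starting point $Y_0$ is the deterministic initial value of the
\emph{averaged} BSDE. Define
\[
\Xi^\eps_\theta=(X^\eps,U^\eps,N^\eps,\zeta^\eps),\qquad
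D^\eps(\theta)=\E\Big(|U^\eps_t-H(X^\eps_t)|^2
+\int_0^t|U^\eps_r-\eta^\eps_r|^2dr\Big).
\]
We call $D^\eps(\theta)$ the \emph{defect}. Let $\|\cdot\|$ be the norm of the
product space in Theorem~\ref{main}.

\begin{proposition}\label{key}
\begin{itemize}
\item[\textup{(i)}] $\E\|\Xi^\eps-\Xi^\eps_\theta\|^2\le C\,D^\eps(\theta)$,
where $C$ depends neither on $\eps\ge0$ nor on $\theta$.
\item[\textup{(ii)}] For fixed $\theta$, $\Xi^\eps_\theta\Rightarrow
\Xi^0_\theta$ and $D^\eps(\theta)\to D^0(\theta)$ as $\eps\to0$.
\item[\textup{(iii)}] $\inf_\theta D^0(\theta)=0$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) The pair $(U^\eps,\zeta^\eps)$ satisfies the equation in
Proposition~\ref{backward} with
\[
\gamma_r=f^\eps(X^\eps_r,\eta^\eps_r,\zeta^\eps_r)
-f^\eps(X^\eps_r,U^\eps_r,\zeta^\eps_r),\qquad
|\gamma_r|\le K|U^\eps_r-\eta^\eps_r| .
\]
So \eqref{stab} gives
$\|(Y^\eps-U^\eps,Z^\eps-\zeta^\eps)\|^2_\eps\le CD^\eps(\theta)$. Doob's
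inequality and $a^\eps\ge\lambda I$ then bound the last two components of
$\Xi^\eps-\Xi^\eps_\theta$.

\smallskip
(ii) Because $\zeta$ is a step control,
\[
N^\eps_s=\sum_j\zeta^j(X^\eps)\big(X^\eps_{s\wedge t_{j+1}}
-X^\eps_{s\wedge t_j}\big)-\int_0^s\zeta^\eps_r\,b^\eps(X^\eps_r)\,dr .
\]
Take $g(x,y,z)=(f(x,y,z),z\,b(x))$. Then $\Xi^\eps_\theta$ is the image of
$(X^\eps,\int_0^\cdot g^\eps(X^\eps_r,\theta_r(X^\eps))\,dr)$ under a
continuous map, which is the same for all $\eps\ge0$. Lemma~\ref{joint} gives
$\Xi^\eps_\theta\Rightarrow\Xi^0_\theta$. The variable whose expectation is
$D^\eps(\theta)$ is a fixed continuous function of $(X^\eps,U^\eps)$. It is
bounded in $L^2$ uniformly in $\eps$, by (C1), \eqref{mom} and the boundedness
of $\theta$. Its expectation therefore converges.

\smallskip
(iii) Put
\[
e(\theta)=\E\int_0^t\Big(|\eta^0_r-Y_r|^2
+(\zeta^0_r-Z_r)\,\bar a(X_r)(\zeta^0_r-Z_r)^*\Big)dr .
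\]
Subtracting the equations for $U^0$ and $Y$, which both start at $Y_0$, we get
\[
U^0_s-Y_s=-\int_0^s\big[\bar f(X_r,\eta^0_r,\zeta^0_r)
-\bar f(X_r,Y_r,Z_r)\big]dr+\int_0^s(\zeta^0_r-Z_r)\,dM_r .
\]
Hence $\E|U^0_s-Y_s|^2\le Ce(\theta)$ for all $s$. Since $Y_t=H(X_t)$, this
yields $D^0(\theta)\le Ce(\theta)$.

It remains to see that $\inf_\theta e(\theta)=0$. By dominated convergence we
may replace $(Y,Z)$ by the bounded predictable process
$(Y,Z)\1_{\{|Y|+|Z|\le n\}}$. It then suffices to approximate each coordinate
in $L^2(\mu)$, where $\mu$ is the finite measure $(1+\tr\bar a(X_r))\,dr\,d\P$.
The processes $\theta(X)$, with $\theta$ a real step control, form an algebra
of bounded processes containing the constants. They generate the predictable
$\sigma$-field of $\mathcal F^0$ up to $\mu$-null sets, because $\mathcal F^0$
is the augmented filtration of $X$. By the monotone class theorem they are
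dense in the predictable processes of $L^2(\mu)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Psi$ be bounded and $1$-Lipschitz. By (i), for every step control
$\theta$,
\[
|\E\Psi(\Xi^\eps)-\E\Psi(\Xi^0)|\le C\sqrt{D^\eps(\theta)}
+|\E\Psi(\Xi^\eps_\theta)-\E\Psi(\Xi^0_\theta)|+C\sqrt{D^0(\theta)} .
\]
By (ii), the right side tends to $2C\sqrt{D^0(\theta)}$ as $\eps\to0$. By
(iii), this is arbitrarily small.
\end{proof}

\section{Proof of Theorem \ref{thpde}}

Fix $\eps\ge0$, and write $a,b,f,L$ for $a^\eps,b^\eps,f^\eps,L^\eps$. Let
$Q=(0,t)\times\R^{d+1}$ and $\cW=\{u\in W^{1,2}_q(Q):u(0,\cdot)=0\}$. As in
\cite{BEP}, we rely on the linear theory of Kim and Krylov
\cite[Theorem~2.5]{KiK2}, in the following form.
\begin{itemize}
\item[(L)] \emph{Let $\alpha(x)\ge\lambda I$ be bounded, Borel, symmetric, and
Lipschitz in $x_2$ uniformly in $x_1$. Let $\beta(s,x)$ and $c(s,x)$ be bounded
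and Borel, and let $q>2$. Then
$\partial_s-\sum\alpha_{ij}\partial_{ij}-\beta\cdot\nabla-c$ is an isomorphism
of $\cW$ onto $L^q(Q)$. The norm of its inverse is bounded in terms of
$d,q,t,\lambda$, the bounds on the coefficients and the Lipschitz constant.}
\end{itemize}
We also use two classical results on nondegenerate SDEs with Borel
coefficients: weak existence for bounded coefficients, and It\^o's formula for
functions in $W^{1,2}_{d+2,\mathrm{loc}}$, up to exit times from balls
\cite[Sections~2.6 and~2.10]{K1}. Recall that, on a bounded cylinder,
$W^{1,2}_q$ embeds compactly in the continuous functions, since $q>(d+3)/2$.

\medskip
\noindent\textbf{Step 1:} \emph{Representation and uniqueness.} Let $v$ be a
solution of polynomial growth, and let $X$ solve the forward equation from $x$.
By the It\^o--Krylov formula, $(Y_r,Z_r)=(v,\nabla v)(s-r,X_r)$ satisfies the
backward equation on $[0,s]$. By \eqref{mom}, $\E\sup_rY_r^2<\infty$. It\^o's
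formula for $Y^2$, with localization and (C1), then gives
$\E\int_0^sZaZ^*dr<\infty$. Hence $v(s,x)=Y_0^{s,x,\eps}$, which proves
uniqueness. Moreover, \eqref{stab} with $(U,\zeta)=(0,0)$ and
$\gamma=-f(X,0,0)$ gives
\begin{equation}\label{growth}
|v(s,x)|\le C(1+|x|^p).
\end{equation}
The proof of \eqref{growth} uses only the existence of $X$ and the bounds in
(A) and (C1).

\medskip
\noindent\textbf{Step 2:} \emph{Truncated equations.} Let $\pi_n$ be the
projection of $\R^d$ on its closed ball of radius $n$. Let
$\chi_n\in C_c^\infty(\R^{d+1};[0,1])$ equal $1$ on $\{|x|\le n\}$. Let $L_n$
have the coefficients $a(x_1,\pi_nx_2)$ and $b(x_1,\pi_nx_2)$, and put
$f_n=\chi_nf$ and $H_n=\chi_nH$. For $w\in\cW$ and $\kappa\in[0,1]$, set
\[
G(w)=L_nH_n+f_n(x,H_n+w,\nabla H_n+\nabla w),\qquad
P_\kappa w=\partial_sw-L_nw-\kappa G(w).
\]
The map $G:\cW\to L^q(Q)$ is Lipschitz. More precisely,
$G(w)-G(w')=c\,(w-w')+\beta\cdot\nabla(w-w')$ with Borel $c,\beta$ bounded by
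$K$. By (L), there is $C_n$, independent of $\kappa$, such that
\[
\|w-w'\|_{W^{1,2}_q}\le C_n\|P_\kappa w-P_\kappa w'\|_{L^q}.
\]
If $P_\kappa$ is onto and $0<\delta<1/(C_n\operatorname{Lip}G)$, then
$w\mapsto P_\kappa^{-1}(g+\delta G(w))$ is a contraction for every
$g\in L^q(Q)$, so $P_{\kappa+\delta}$ is onto. Since $P_0$ is onto, so is
$P_1$. Thus $v_n=H_n+P_1^{-1}(0)$ belongs to $W^{1,2}_q(Q)$ and solves
\eqref{pde} with the data $L_n,f_n,H_n$. It is bounded, so Step~1 applies, and
$v_n$ satisfies \eqref{growth} with $C$ independent of $n$.

\medskip
\noindent\textbf{Step 3:} \emph{Local estimates.} Fix
$\chi\in C_c^\infty(\R^{d+1};[0,1])$, and let $\|\cdot\|_q$ be the norm of
$L^q((0,t)\times\supp\chi)$. For $w\in W^{1,2}_{q,\mathrm{loc}}$, integration
by parts gives
\[
\int_Q\chi^q|\partial_iw|^q
=-\int_Qw\,\partial_i\big(\chi^q|\partial_iw|^{q-2}\partial_iw\big)
\le C\int_Q|w|\,|\chi\partial_iw|^{q-2}
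\big(|\chi^2\partial_{ii}w|+|\chi\partial_iw|\big).
\]
By H\"older's inequality,
\begin{equation}\label{interp}
\|\chi\nabla w\|_q^2\le C\|w\|_q
\big(\|\chi^2D^2w\|_q+\|\chi\nabla w\|_q\big).
\end{equation}
Choose $n_0$ with $\supp\chi\subset\{|x|<n_0\}$. For $n\ge n_0$, take
$w=v_n-H$ and $J=\|\chi\nabla w\|_q$. By \eqref{growth}, $\|w\|_q\le C$; here
and below $C$ does not depend on $n$. We have $\chi^2w\in\cW$ and
\[
(\partial_s-L_{n_0})(\chi^2w)=\chi^2\big(LH+f(x,v_n,\nabla v_n)\big)
-4\chi\,\nabla\chi\cdot a\nabla w-w\,L(\chi^2).
\]
The right side has $L^q$ norm at most $C(1+J)$. By (L),
$\|\chi^2w\|_{W^{1,2}_q}\le C(1+J)$, and hence $\|\chi^2D^2w\|_q\le C(1+J)$.
Now \eqref{interp} reads $J^2\le C(1+J)$, so $J\le C$. Thus $(v_n)$ is bounded
in $W^{1,2}_q$ on every bounded cylinder.

\medskip
\noindent\textbf{Step 4:} \emph{Passage to the limit.} A subsequence of $(v_n)$
converges to some $v$, weakly in $W^{1,2}_{q,\mathrm{loc}}$ and locally
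uniformly. By \eqref{interp} applied to $v_n-v$, we have
$\nabla v_n\to\nabla v$ in $L^q_{\mathrm{loc}}$. The nonlinear term therefore
converges in $L^q_{\mathrm{loc}}$, and the linear terms converge weakly. So $v$
solves \eqref{pde} and satisfies \eqref{growth}. \qed

\appendix
\section{Appendix: discontinuous terminal data}

The hypothesis $H\in W^2_{p,\mathrm{loc}}$ of \cite{BEP} does not imply
continuity when $p$ is small. To cover this case too, we extend
Theorem~\ref{main} to every Borel $H$ satisfying (C1). We write $|O|$ for the
Lebesgue measure of $O$.

\begin{lemma}\label{ac}
For open sets $O\subset\R^{d+1}$, $\sup_{\eps\ge0}\P(X^\eps_t\in O)\to0$ as
$|O|\to0$.
\end{lemma}

\begin{proof}
Let $h\in C_c^\infty(O;[0,1])$. By Theorem~\ref{thpde} with $f=0$ and $H=h$,
the function $u(s,x)=\E h(X^\eps_s)$ is a $W^{1,2}_{d+2,\mathrm{loc}}$ solution
of $\partial_su=L^\eps u$, with values in $[0,1]$. By the Krylov--Safonov
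theorem \cite{KS}, such a solution satisfies an interior H\"older estimate
which depends only on the dimension, the ellipticity and the local bounds on
the coefficients. So $|u(t,x)-u(s,x)|\le C(t-s)^\alpha$ for $t/2\le s\le t$,
with $C$ and $\alpha>0$ independent of $\eps$ and $h$. Averaging over
$s\in[t-\delta,t]$, with $\delta\le t/2$, gives
\[
\E h(X^\eps_t)\le C\delta^\alpha+\delta^{-1}\,\E\int_0^th(X^\eps_s)\,ds .
\]
Let $\tau_R$ be the exit time of $X^\eps$ from the ball of radius $R$. Krylov's
estimate \cite[Section~2.2]{K1} states that
$\E\int_0^{t\wedge\tau_R}h(X^\eps_s)\,ds\le C_R\|h\|_{L^{d+2}}$, and
\eqref{mom} gives $\P(\tau_R<t)\le C/R$. Letting $h\uparrow\1_O$, we obtain
\[
\P(X^\eps_t\in O)\le C\delta^\alpha
+\delta^{-1}\big(C_R|O|^{1/(d+2)}+C/R\big).
\]
Choose $\delta$ small, then $R$ large, then $|O|$ small.
\end{proof}

Apply the theorems of Lusin and Tietze to $H/(1+|x|^p)$. They give a continuous
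$H'$, with $|H'|\le K(1+|x|^p)$, which equals $H$ outside an open set $O$ of
arbitrarily small measure. Let $\Xi'^{\,\eps}$ be the analogue of $\Xi^\eps$
for the terminal function $H'$. By \eqref{stab} with $\gamma=0$, \eqref{mom}
and the Cauchy--Schwarz inequality,
\[
\E\|\Xi^\eps-\Xi'^{\,\eps}\|^2\le C\,\E|(H-H')(X^\eps_t)|^2
\le C\,\P(X^\eps_t\in O)^{1/2}.
\]
By Lemma~\ref{ac} this is arbitrarily small, uniformly in $\eps\ge0$. Section~3
gives $\Xi'^{\,\eps}\Rightarrow\Xi'^{\,0}$, and therefore
$\Xi^\eps\Rightarrow\Xi^0$. \qed

\end{document}
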